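\documentclass[11pt,a4paper]{amsart}
\usepackage[centering,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,mathtools}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\BB}{\mathcal{B}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\begin{document}

\title[The Ball Discrepancy of Modular Inverses]{The Ball Discrepancy of Modular Inverses beyond the Exponent $1/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
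The Weil bound shows that the points
\[\left\{\left(\frac{d}{q},\frac{\overline{d}}{q}\right) \in \T^2 : d \in (\Z/q\Z)^{\times}\right\}\]
have ball discrepancy $O_{\e}(q^{-1/3+\e})$. We prove that the discrepancy is at most $q^{-1/3-\delta}$ outside a set of moduli of upper density $O(\delta^{1/3})$, and that for every modulus it is smaller than $q^{-1/3}$ by a power of $\log q$. We also obtain the conjectured exponent $1/2$ for most centres, simultaneously for all radii.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Equidistribution}

Let $\T^2 \coloneqq (\R/\Z)^2$, and let $\mu_q$ be the uniform probability measure on the $\varphi(q)$ points
\[S_q \coloneqq \left\{\left(\frac{d}{q},\frac{\overline{d}}{q}\right) \in \T^2 : d \in (\Z/q\Z)^{\times}\right\},\]
where $d\overline{d} \equiv 1 \pmod{q}$. The Fourier coefficients of $\mu_q$ are $S(m,n;q)/\varphi(q)$, where
\[S(m,n;q) \coloneqq \sum_{d \in (\Z/q\Z)^{\times}} e\left(\frac{md+n\overline{d}}{q}\right)\]
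is a Kloosterman sum. The Weil bound \cite[Corollary 11.12]{IK04},
\begin{equation}
\label{eq:Weil}
|S(m,n;q)| \leq \tau(q)\sqrt{(m,n,q)q},
\end{equation}
therefore shows that $\mu_q$ equidistributes as $q \to \infty$ \cite{BK02,Zha96}; see \cite{Shp12} for a survey. We are concerned with the rate of equidistribution in balls, measured by
\[D(\mu_q) \coloneqq \sup_{y \in \T^2} \sup_{0<R<\frac{1}{2}} \left|\mu_q(B_R(y))-\vol(B_R)\right|.\]

\subsection{Discrepancy for All Moduli}

Humphries \cite[Theorem 1.5 (1) and Remark 3.4]{Hum22} proved that $D(\mu_q) \ll_{\e} q^{-1/3+\e}$, and that $D(\mu_q) \ll q^{-1/3}$ when $q$ is prime. He conjectured that $D(\mu_q) \ll_{\e} q^{-1/2+\e}$, as for random points. Borda and Giannoni \cite[Section 2.3]{BG26} record the bound for primes as the best known, and note that it is not known whether the exponent $1/3$ is optimal. Our first result shows that $D(\mu_q)=o(q^{-1/3})$ with no restriction on $q$.

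\begin{theorem}
\label{thm:all}
Let $q \geq 3$.
\begin{enumerate}[leftmargin=*,label=\textup{(\arabic*)}]
\item With $\gamma \coloneqq 1-\frac{2\sqrt{2}}{3}=0.0571\ldots$, we have for all $\e>0$ that
\[D(\mu_q) \ll_{\e} q^{-\frac{1}{3}}(\log q)^{-\gamma+\e}.\]
\item If $q$ is prime, then
\[D(\mu_q) \ll q^{-\frac{1}{3}}(\log q)^{-\frac{2}{3}}(\log\log q)^{\frac{8}{3}}.\]
\end{enumerate}
\end{theorem}

A related logarithmic saving was found by Korolev and Shparlinski \cite{KS20} for short sums of trace functions against the divisor function. Blomer, Risager, and Shparlinski \cite{BRS24} study the discrepancy of the union of the sets $S_q$ with $q \leq Q$, which is a different problem.

\subsection{Discrepancy for Most Moduli}

Our main result is that the exponent $1/3$ itself can be improved for most moduli. The bound remains uniform over all balls, so the worst ball may depend on $q$.

\begin{theorem}
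\label{thm:most}
\hspace{1em}
\begin{enumerate}[leftmargin=*,label=\textup{(\arabic*)}]
\item Fix an integer $\nu \geq 100$. Of the integers $q \leq Q$ that have a prime factor in $[q^{8/\nu},q^{1/11}]$, all but $O_{\nu}(Q^{1-1/(3\nu)})$ satisfy
\[D(\mu_q) \leq q^{-\frac{1}{3}-\frac{1}{14\nu^3}}.\]
\item For every $\delta>0$,
\[\limsup_{Q \to \infty} \frac{1}{Q} \#\left\{q \leq Q : D(\mu_q)>q^{-\frac{1}{3}-\delta}\right\} \ll \delta^{\frac{1}{3}},\]
with an absolute implied constant.
\end{enumerate}
\end{theorem}

In particular, for any function $\delta(q)$ tending to zero, however slowly, $D(\mu_q) \leq q^{-1/3-\delta(q)}$ on a set of moduli of density one. These results fall short of the conjecture of Humphries. Moreover, we obtain no power saving for prime moduli, and the exceptional set for a fixed $\delta$ is not shown to have density zero.

The Weil bound also leads to a barrier for the divisor function in arithmetic progressions, at moduli of size $x^{2/3}$. Fouvry and Iwaniec \cite{FI92} crossed that barrier by averaging over one factor of the modulus, and Theorem \ref{thm:most} is in the same spirit.

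\subsection{Discrepancy for Most Centres}

For each fixed radius, the conjectured bound is known for most centres \cite[Theorem 1.5 (2)]{Hum22}. The exceptional set of centres can be taken independent of the radius.

\begin{theorem}
\label{thm:centres}
For all $\delta,\e>0$,
\[\vol\left(\left\{y \in \T^2 : \sup_{0<R<\frac{1}{2}} \left|\mu_q(B_R(y))-\vol(B_R)\right|>q^{-\frac{1}{2}+\delta}\right\}\right) \ll_{\e} q^{-2\delta+\e}.\]
\end{theorem}

\subsection{The Method}

Write $K_q(k) \coloneqq q^{-1/2}S(k,1;q)$. This is real and bounded by $\tau(q)$. To improve on $q^{-1/3}$, one needs cancellation in
\[\sum_{m \sim M}\sum_{n \sim N} K_q(mn)\, e\left(\lambda\sqrt{m^2+n^2}+\alpha m+\beta n\right)\]
when $M$ and $N$ are slightly \emph{smaller} than $q^{1/3}$; here $m \sim M$ means $M<m \leq 2M$. Even without the exponential, the power savings of Kowalski, Michel, and Sawin \cite[Theorem 1.2]{KMS20} require $MN^2>q^{1+\delta}$, so they just miss this range.

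Their argument uses the shift $n \mapsto n+ab$ of Vinogradov and Karatsuba, as developed in \cite{FrI85,FM98}. It succeeds when the shift produces more than $q$ distinct arithmetic progressions modulo $q$. For $q=tr$ with $t$ a small prime, we shift by multiples of $t$. This divides both the modulus and the number of progressions by $t$, which gains nothing. However, for fixed $r$, different primes $t$ produce essentially different progressions modulo $r$, so only a few $t$ can fail to give cancellation. The exponential is handled by Vinogradov's mean value theorem, following Heath-Brown and Pierce \cite{HP15}.

For Theorem \ref{thm:all} (1), we instead find cancellation among the factorisations $k=mn$, using a weight familiar from the multiplication table problem. For Theorem \ref{thm:all} (2), we extract a prime factor from $m$ or $n$, as in \cite{KS20}, and confine it to a very short interval on which the phase is close to a polynomial.

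\section{Tools}

We use the divisor bound freely, and $\e>0$ may change from line to line. We recall the twisted multiplicativity and the Selberg--Kuznetsov identity \cite{Mat90}:
\begin{align}
\label{eq:twisted}
K_{q_1q_2}(k) & = K_{q_1}(\overline{q_2}^2k)\,K_{q_2}(\overline{q_1}^2k) \qquad \text{for $(q_1,q_2)=1$,} \\
\label{eq:Selberg}
S(m,n;q) & = \sum_{d \mid (m,n,q)} \sqrt{dq}\, K_{q/d}\left(\frac{mn}{d^2}\right).
\end{align}
We also use the bound \cite[Theorem 01]{HT88}, valid for multiplicative $f$ with $0 \leq f \leq 1$,
\begin{equation}
\label{eq:mean}
\sum_{m \leq x} f(m) \ll x\exp\left(-\sum_{p \leq x}\frac{1-f(p)}{p}\right).
\end{equation}

\subsection{Reduction to Double Sums}

Fix a smooth radial function $\psi \geq 0$ on $\R^2$ of integral $1$, supported in the unit disc. For $0<\rho \leq 1/2$ and $0 \leq R \leq 1$, put
\[\Delta_R(y) \coloneqq \frac{1}{\varphi(q)} \sum_{\xi=(m,n) \in \Z^2 \setminus \{0\}} \frac{RJ_1(2\pi R|\xi|)}{|\xi|}\, \widehat{\psi}(\rho\xi)\, e(-\xi \cdot y)\, S(m,n;q).\]
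The indicator function of a disc of radius $R$ lies between the convolutions of $\rho^{-2}\psi(x/\rho)$ with the indicator functions of the concentric discs of radii $\max(R-\rho,0)$ and $R+\rho$. Periodising and expanding in Fourier series, we find that
\begin{equation}
\label{eq:smooth}
\sup_{0<R<\frac{1}{2}} \left|\mu_q(B_R(y))-\vol(B_R)\right| \ll \rho+\sup_{0 \leq R \leq 1}|\Delta_R(y)|.
\end{equation}

For $0<\kappa \leq 1/100$, let $\BB_{\kappa}(q)$ be the supremum of $|\Sigma|/(MN)$ over all sums
\begin{equation}
\label{eq:Sigma}
\Sigma=\sum_{m \in I}\sum_{n \in J} K_q(\pm mn)\, e(\phi(m,n)), \qquad \phi(m,n)=\lambda\sqrt{m^2+n^2}+\alpha m+\beta n.
\end{equation}
Here $I \subset (M,2M]$ and $J \subset (N,2N]$ are intervals, $\alpha$ and $\beta$ are real, $M$ and $N$ are powers of $2$, and
\begin{equation}
\label{eq:ranges}
q^{\frac{1}{3}-\kappa} \leq M,N \leq q^{\frac{1}{3}+\kappa}, \qquad q^{-\kappa} \leq |\lambda| \leq q^{\kappa}.
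\end{equation}

\begin{lemma}
\label{lem:reduction}
Suppose that $q^{-\kappa/20} \leq E \leq 1$ and that $\BB_{\kappa}(q/d) \leq E$ for every $d \mid q$ with $d \leq q^{\kappa/4}$. Then
\[D(\mu_q) \ll_{\kappa} \frac{q}{\varphi(q)}\, q^{-\frac{1}{3}}E^{\frac{2}{3}}.\]
\end{lemma}

\begin{proof}
We may assume that $q$ is large. Put $Z=q^{\kappa/4}$ and $\rho=q^{-1/3}E^{2/3}$, and note that $q^{\e}Z^{-1/2} \ll E$. By \eqref{eq:smooth}, it suffices to prove that
\begin{equation}
\label{eq:goal}
\varphi(q)\Delta_R(y) \ll q^{\frac{1}{2}}\rho^{-\frac{1}{2}}E.
\end{equation}
The bound $J_1(x) \ll x^{-1/2}$ and \eqref{eq:Weil} give $\varphi(q)\Delta_R(y) \ll R^{1/2}q^{1/2+\e}\rho^{-1/2}$, which is enough if $R \leq 1/Z$.

For $R>1/Z$, we insert \eqref{eq:Selberg} and $J_1(x)=(2/\pi x)^{1/2}\cos(x-3\pi/4)+O(x^{-3/2})$. This gives
\[\varphi(q)\Delta_R(y) \ll q^{\frac{1}{2}}\sum_{d \mid q}\frac{|U_d^{+}|+|U_d^{-}|}{d}+q^{\frac{1}{2}+\e}Z^{\frac{1}{2}},\]
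where, with $L=1/(\rho d)$,
\[U_d^{\pm} \coloneqq \sum_{\xi=(m,n) \neq 0} |\xi|^{-\frac{3}{2}}\, \widehat{\psi}(\xi/L)\, K_{q/d}(mn)\, e(\pm Rd|\xi|-d\xi \cdot y).\]
The trivial bound $U_d^{\pm} \ll q^{\e}L^{1/2}$ shows that the divisors $d>Z$ are acceptable in \eqref{eq:goal}.

Let $d \leq Z$, so that $q^{1/3}/Z \leq L \leq q^{1/3}Z$. The terms with $\min(|m|,|n|) \leq 2L/Z$ or $\max(|m|,|n|)>LZ$ contribute $O(q^{\e}L^{1/2}Z^{-1/2})$ in absolute value. Up to such terms, $U_d^{\pm}$ is a sum over boxes $|m| \sim M$, $|n| \sim N$ with $L/Z \leq M,N \leq LZ$. For these boxes and $\lambda=\pm Rd$, the conditions \eqref{eq:ranges} hold with $q/d$ in place of $q$. By partial summation in both variables, each box contributes
\[\ll EMN(M+N)^{-\frac{3}{2}}\left(1+\frac{M+N}{L}\right)^{-2}.\]
Summing over $M$ and $N$ gives $U_d^{\pm} \ll EL^{1/2}=E(\rho d)^{-1/2}$, and \eqref{eq:goal} follows.
\end{proof}

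\subsection{Moments with Polynomial Phases}

For positive integers $B,l,\nu$, put $\sigma=\nu(\nu+1)/2$. Let $\VV$ be the set of $\bb \in \{1,\ldots,B\}^{2l}$ such that $b_1^j+\cdots+b_l^j=b_{l+1}^j+\cdots+b_{2l}^j$ for $1 \leq j \leq \nu$. For real numbers $c_1,\ldots,c_B$, we have
\begin{equation}
\label{eq:poly}
\sup_{\deg F \leq \nu}\left|\sum_{b=1}^{B} c_b\, e(F(b))\right|^{2l} \leq l^{\nu}B^{\sigma}\sum_{\bb \in \VV} c_{b_1}\cdots c_{b_{2l}},
\end{equation}
the supremum being over real polynomials. To see this, expand the $l$-th power of the sum, group the terms according to the at most $l^{\nu}B^{\sigma}$ values of $(b_1^j+\cdots+b_l^j)_{j \leq \nu}$, and apply the Cauchy--Schwarz inequality. For $l \geq \sigma$, Vinogradov's mean value theorem \cite{BDG16} states that
\begin{equation}
\label{eq:VMVT}
\#\VV \ll_{l,\nu,\e} B^{2l-\sigma+\e}.
\end{equation}

We need two results on complete sums. First, let $p$ be an odd prime, and suppose that some value occurs an odd number of times among $b_1,\ldots,b_{2l} \in \F_p^{\times}$. Then
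\begin{equation}
\label{eq:Katz}
\left|\sum_{k \in \F_p^{\times}} K_p(b_1k)\cdots K_p(b_{2l}k)\right| \leq 4^l\sqrt{p}.
\end{equation}
This is a consequence of the work of Deligne and Katz \cite{Kat88}; see \cite[Section 3]{FKM15}, where the vanishing of the relevant $H_c^2$ is shown. For the constant, note that the tensor product of Kloosterman sheaves in question is lisse of rank $4^l$ on $\mathbb{G}_m$, tame at $0$, and has slopes at most $1/2$ at $\infty$. Hence $\dim H_c^1 \leq 4^l/2$ by the Euler--Poincar\'{e} formula.

Second, for squarefree $r$ and $\bb \in \Z^{2l}$, put
\[\Pi(\bb;r) \coloneqq \sum_{u,s \bmod r}\ \prod_{i=1}^{2l}K_r(u+b_is).\]
By \eqref{eq:twisted} and a rescaling of $(u,s)$, this equals $\prod_{p \mid r}\Pi(\bb;p)$. Let $l \geq 2$ be even. By \cite[Theorem 4.5]{KMS20} or \cite[Proposition 1.6]{FKMS25}, there is a constant $C=C(l)$ with the following property. For every prime $p \geq C$, there is a subvariety $\WW_p$ of affine $2l$-space over $\F_p$, of degree at most $C$ and codimension at least $(l-1)/2$, such that
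\begin{equation}
\label{eq:KMS}
|\Pi(\bb;p)| \leq Cp \qquad \text{whenever $\bb \bmod p \notin \WW_p$.}
\end{equation}
(The cited results concern $\sum_{v}\sum_{s \neq 0}\prod_i K_p(s(v+b_i))$. The terms with $s=0$, and the convention for the value at $0$, change this by $O_l(p)$.) By the Schwartz--Zippel bound for varieties, $\WW_p$ has $O_l((\#A)^{2l-(l-1)/2})$ points in $A^{2l}$ for any $A \subset \F_p$.

\begin{lemma}
\label{lem:moment}
Let $\nu \geq 100$ and $l=4\nu^2$. Let $r$ be squarefree, let $B$ be an integer with $B^{\nu} \geq r$, and put
\[G(u,s) \coloneqq \sup_{\deg F \leq \nu}\left|\sum_{b=1}^{B}K_r(u+bs)\, e(F(b))\right|.\]
Then
\[\sum_{u,s \bmod r} G(u,s)^{2l} \ll_{\nu,\e} rB^{2l+1+\e}.\]
\end{lemma}

\begin{proof}
Let $g(\bb)$ be the product of the primes $p \mid r$ with $p \geq C$ and $\bb \bmod p \in \WW_p$. By \eqref{eq:KMS} and the trivial bound $|\Pi(\bb;p)| \leq 4^lp^2$, we have $\Pi(\bb;r) \ll r^{1+\e}g(\bb)$. By \eqref{eq:poly}, the moment is therefore
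\[\ll B^{\sigma}r^{1+\e}\sum_{\bb \in \VV}g(\bb).\]
By \eqref{eq:VMVT}, the tuples with $g(\bb) \leq B$ contribute $O(rB^{2l+1+\e})$.

If $g(\bb)>B$, then $g(\bb)$ has a divisor $d$ that is either a prime exceeding $B$ or an integer in $(B^{1/2},B]$. Fix such a divisor $d$ of $r$. In the first case, $O(B^{2l-(l-1)/2})$ tuples satisfy $d \mid g(\bb)$. In the second case, the Chinese remainder theorem bounds their number by
\[\left(\frac{2B}{d}\right)^{2l}\prod_{p \mid d}\#\WW_p(\F_p) \ll r^{\e}B^{2l-\frac{l-1}{4}}.\]
Hence the tuples with $g(\bb)>B$ contribute $O(r^{2+\e}B^{2l+\sigma-(l-1)/4})$. This is acceptable, since $(l-1)/4 \geq \sigma+\nu$ and $r \leq B^{\nu}$.
\end{proof}

\subsection{Two Mean Square Estimates}

The next two lemmata are needed only for Theorem \ref{thm:all} (1).

\begin{lemma}
\label{lem:square}
For all positive integers $d,q$ and all $X \geq 1$,
\[\sum_{\substack{1 \leq k \leq X \\ d \mid k}}K_q(\pm k)^2 \leq \frac{X}{d}+O_{\e}\left(dq^{\frac{1}{2}+\e}\right).\]
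\end{lemma}

\begin{proof}
Opening the square gives
\[K_q(\pm k)^2=\frac{1}{q}\sum_{h \bmod q}C(h)\, e\left(\pm\frac{kh}{q}\right), \qquad C(h) \coloneqq \sum_{\substack{x \bmod q \\ (x(x+h),q)=1}} e\left(\frac{\overline{x+h}-\overline{x}}{q}\right).\]
We claim that $C(h) \ll q^{1/2+\e}(h,q)^{1/2}$. The sum factors into sums to moduli $p^j \parallel q$, in which the numerator is multiplied by a unit $c$. The local bound is trivial if $p^j \mid h$, so let $h=p^ih_0$ with $i<j$ and $p \nmid h_0$. The variable $u=1+h\overline{x}$ runs over the units modulo $p^{i+j}$ with $p^i \parallel u-1$, and
\[h(\overline{x+h}-\overline{x}) \equiv 2-u-\overline{u} \pmod{p^{i+j}}.\]
So the local sum is $\sum_u e(c\overline{h_0}(2-u-\overline{u})/p^{i+j})$. The condition on $u$ is a difference of two congruence conditions, each of which is an average of additive characters. By \eqref{eq:Weil}, the local sum is at most $4jp^{(i+j)/2}$, which proves the claim.

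We now sum over $k$. Each nonzero class $v=dh$ modulo $q$ arises from at most $d$ classes $h$, and $(h,q) \mid (v,q)$. Summing geometric series, we see that the $h$ with $q \nmid dh$ contribute
\[\ll dq^{\frac{1}{2}+\e}\sum_{1 \leq v \leq q/2}\frac{(v,q)^{1/2}}{v} \ll dq^{\frac{1}{2}+\e}.\]
With $q'=q/(d,q)$, the remaining $h$ contribute
\[\frac{\lfloor X/d \rfloor}{q}\sum_{x_0 \bmod q'}\Bigg|\sum_{\substack{x \in (\Z/q\Z)^{\times} \\ x \equiv x_0 \bmod q'}} e\left(\frac{x}{q}\right)\Bigg|^2.\]
The inner sum is a product of local factors, each of which is zero or a root of unity. This expression is therefore at most $X/d$.
\end{proof}

\begin{lemma}
\label{lem:diagonal}
There is an absolute constant $\kappa \in (0,1/100]$ with the following property. Suppose that \eqref{eq:ranges} holds, and let $(\alpha_m)_{m \sim M}$ and $(\beta_n)_{n \sim N}$ be bounded by $1$. Then
\[\sum_k\left|\sum_{mn=k}\alpha_m\beta_n\, e\left(\lambda\sqrt{m^2+n^2}\right)\right|^2 \leq 2\|\alpha\|_2^2\|\beta\|_2^2+O\left(MNq^{-\frac{\kappa}{2}}\right).\]
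\end{lemma}

\begin{proof}
Let $q$ be large, and put $L=q^{1/3}$ and $Z=q^{\kappa}$. We write $U \approx V$ if $Z^{-O(1)} \leq U/V \leq Z^{O(1)}$, where the constants in the exponents are independent of $\kappa$. Define
\[\Phi_{u,v}(x,y) \coloneqq \lambda(g_1-g_2), \qquad g_1=\sqrt{u^2x^2+v^2y^2}, \quad g_2=\sqrt{v^2x^2+u^2y^2}.\]
Suppose that $u,v \geq 1$, that $u \approx v \approx |u-v|$, and that $X \approx Y \approx L/u$ with $X \geq L^{1/2}/(2Z)$. We first show that, if $\kappa$ is small enough, then
\begin{equation}
\label{eq:bilinear}
\sum_{x \sim X}\sum_{y \sim Y}\xi_x\eta_y\, e(\Phi_{u,v}(x,y)) \ll \frac{XY}{Z}
\end{equation}
for any coefficients $\xi_x,\eta_y$ bounded by $1$.

We have $\partial_x\partial_y^2\Phi_{u,v}=\lambda u^2v^2x(A_1-A_2)$, where
\[A_1=\frac{2v^2y^2-u^2x^2}{g_1^5}, \qquad A_2=\frac{2u^2y^2-v^2x^2}{g_2^5}.\]
Both $|A_1|$ and $|A_2|$ are at most $Z^{O(1)}L^{-3}$. Moreover, $(A_1^2-A_2^2)(g_1g_2)^{10}$ is a form of degree $14$ in $x$ and $y$, which factors as
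\[4u^4v^4(u^6-v^6)\prod_{j=1}^{14}(y-\theta_jx)\]
with complex $\theta_j$. Wherever $|y-\theta_jx| \geq Y/Z$ for all $j$, it follows that $|A_1-A_2| \approx L^{-3}$, and so
\begin{equation}
\label{eq:third}
|\partial_x\partial_y^2\Phi_{u,v}| \approx LX^{-3}.
\end{equation}

Split $(X,2X]$ into $O(X/H)$ intervals of length at most $H=L^{1/4}$, and fix one of them. If $|y-\theta_jx|<Y/Z$ for some real $x$ in this interval and some $y \in [Y,2Y]$, then $\theta_j \ll Y/X$, and all such $y$ lie in an interval of length $O(Y/Z)$. We estimate these $y$ trivially. There remain at most $15$ rectangles, on each of which \eqref{eq:third} holds with constant sign.

On such a rectangle, we apply the Cauchy--Schwarz inequality with $y$ outside. For $h=|x-x'| \geq 1$, the phase $\Phi_{u,v}(x,y)-\Phi_{u,v}(x',y)$ has second derivative of size $\approx hLX^{-3}$ in $y$. By van der Corput's second derivative test \cite[Theorem 2.2]{GK91}, the sum over $y$ is
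\[\ll Z^{O(1)}\left(Y\left(\frac{hL}{X^3}\right)^{\frac{1}{2}}+\left(\frac{X^3}{hL}\right)^{\frac{1}{2}}\right) \ll Z^{O(1)}Y\left(L^{-\frac{1}{8}}+h^{-\frac{1}{2}}\right).\]
Each rectangle thus contributes $O(Z^{O(1)}HYL^{-1/16})$, which proves \eqref{eq:bilinear} for small $\kappa$.

We now expand the square in the lemma. The solutions of $mn=m'n'$ are given uniquely by
\[m=ab, \quad m'=ac, \quad n=cd, \quad n'=bd, \qquad (b,c)=1,\]
and here $b \asymp c$ and $d \asymp aN/M$. The corresponding summand is
\[\alpha_{ab}\overline{\alpha_{ac}}\,\beta_{cd}\overline{\beta_{bd}}\, e(\Phi), \qquad \Phi=\Phi_{b,c}(a,d)=\Phi_{a,d}(b,c).\]
The terms with $b=c=1$ give $\|\alpha\|_2^2\|\beta\|_2^2$.

Next consider $b \leq L^{1/2}$ with $c \neq b$. For each $b$, at most $2b/Z$ values of $c$ satisfy $0<|b-c|<b/Z$, and each contributes $O(MN/b^2)$. For the other $c$, we apply \eqref{eq:bilinear} to the sum over $a$ and $d$. The total is $O(MNZ^{-1}\log q)$.

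Finally, consider $b>L^{1/2}$. The terms with $a=d$ contribute at most $(\sum_m|\alpha_m\beta_m|)^2 \leq \|\alpha\|_2^2\|\beta\|_2^2$. For $a \neq d$, we remove the condition $(b,c)=1$ by M\"{o}bius inversion, writing $b=gx$ and $c=gy$. For fixed $g,a,d$, we obtain a sum as in \eqref{eq:bilinear} with $u=ga$, $v=gd$, $X=M/u$, and $Y=N/v$. We use the trivial bound $O(MN/(g^2ad))$ if $g>Z$ or $0<|a-d|<a/Z$, and \eqref{eq:bilinear} otherwise. Since $d \asymp aN/M$, the total is again $O(MNZ^{-1}\log q)$.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:all} (1)]
Let $\kappa$ be as in Lemma \ref{lem:diagonal} and let $q$ be large. Put
\[X=4MN, \qquad z=q^{1/(1000\log\log q)}, \qquad V=\lceil 20\log\log q \rceil,\]
so that $z^V \leq q^{1/40}$. Let $\Omega_z(k)$ count the prime factors of $k$ not exceeding $z$, with multiplicity. We write the sum \eqref{eq:Sigma} as
\[\Sigma=\sum_{k \leq X}w(k)K_q(\pm k), \qquad w(k) \coloneqq \sum_{\substack{mn=k \\ m \in I,\ n \in J}}e(\phi(m,n)).\]
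Lemma \ref{lem:square} will be applied only with $d \leq q^{1/40}$, in which case its right-hand side is $O(X/d)$.

If $\Omega_z(k)>V$, then $k$ has a divisor $d$ that is a product of exactly $V$ primes not exceeding $z$. Hence
\[\sum_{\substack{k \leq X \\ \Omega_z(k)>V}}K_q(\pm k)^2 \ll X\left(\frac{2}{3}\right)^V\prod_{p \leq z}\left(1-\frac{3}{2p}\right)^{-1} \ll \frac{X}{(\log q)^6}.\]
As $\sum_k|w(k)|^2 \leq \sum_{k \leq X}\tau(k)^2 \ll X(\log q)^3$, these $k$ contribute $O(X(\log q)^{-3/2})$ to $\Sigma$.

For the other $k$, write $2^{\Omega_z(k)/2}=\sum_{d \mid k}f(d)$. Here $f \geq 0$ is multiplicative, with $f(p^j)=2^{(j-1)/2}(\sqrt{2}-1)$ for $p \leq z$ and $f(p^j)=0$ for $p>z$. Only divisors $d \leq z^V$ occur, so
\[\sum_{\substack{k \leq X \\ \Omega_z(k) \leq V}}2^{\Omega_z(k)/2}K_q(\pm k)^2 \ll X\prod_{p \leq z}\left(1+\frac{\sqrt{2}-1}{p-\sqrt{2}}\right) \ll X(\log z)^{\sqrt{2}-1}.\]
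On the other hand, apply Lemma \ref{lem:diagonal} with $\alpha_m=2^{-\Omega_z(m)/4}e(\alpha m)$ on $I$ and $\beta_n=2^{-\Omega_z(n)/4}e(\beta n)$ on $J$. Together with \eqref{eq:mean}, this gives
\[\sum_k 2^{-\Omega_z(k)/2}|w(k)|^2 \ll X(\log z)^{\sqrt{2}-2}.\]
By the Cauchy--Schwarz inequality, $\BB_{\kappa}(q) \ll (\log z)^{\sqrt{2}-3/2} \ll_{\e} (\log q)^{\sqrt{2}-3/2+\e}$. This holds for all large moduli, so the result follows from Lemma \ref{lem:reduction} and the bound $q/\varphi(q) \ll \log\log q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all} (2)]
Let $q$ be a large prime, and put $\kappa=1/100$ and $\LL=\log\log q$. By Lemma \ref{lem:reduction}, it suffices to show that $\BB_{\kappa}(q) \ll \LL^4/\log q$. We take
\[P_0=\left\lceil \exp\left(\LL^2\sqrt{\log q}\right) \right\rceil, \quad B=\left\lceil \exp(\LL^2) \right\rceil, \quad l=\left\lceil \frac{\log q}{\LL^2} \right\rceil, \quad \nu=\left\lceil \frac{2\log q}{\log P_0} \right\rceil.\]
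Then $B^l \geq q$, while each of $4^l$, $(2l)^l$, and $l^{\nu}B^{\nu(\nu+1)/2}$ is $q^{o(1)}$.

Let $\PP$ be the set of primes in $(P_0,q^{1/20}]$, and let $\omega_{\PP}(m)$ be the number of these that divide $m$. Since $|K_q| \leq 2$, the bound \eqref{eq:mean} shows that the terms of \eqref{eq:Sigma} with $\omega_{\PP}(m)=\omega_{\PP}(n)=0$ contribute
\[\ll MN\left(\frac{\log P_0}{\log q}\right)^2 \ll \frac{MN\LL^4}{\log q}.\]
We shall show that the terms with $\omega_{\PP}(m) \geq 1$ contribute much less, even if $n$ is restricted to an arbitrary subset of $J$. By symmetry, this also covers the terms with $\omega_{\PP}(m)=0$ and $\omega_{\PP}(n) \geq 1$.

We use Ramar\'{e}'s weight
\[\sum_{\substack{m=pm' \\ p \in \PP}}\frac{1}{1+\omega_{\PP}(m')}.\]
This is always at most $1$, and it equals the indicator function of $\omega_{\PP}(m) \geq 1$ except for the $O(M/P_0)$ integers $m \leq 2M$ divisible by the square of a prime in $\PP$. We split $\PP$ into blocks $(P,P+B]$ with $P=P_0+jB$. In each block, we replace the condition $pm' \in I$ by $Pm' \in I$. This affects only those $m=pm'$ within $O(MB/P_0)$ of an endpoint of $I$, so the total error so far is $O(MNB/P_0)$.

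The function $\zeta \mapsto \sqrt{m'^2\zeta^2+n^2}$ is holomorphic and $O(M+N)$ on the disc $|\zeta-P| \leq P/2$. By Cauchy's estimates, $\phi(pm',n)$ agrees on the block with a real polynomial in $p$ of degree at most $\nu$, up to an error
\[\ll |\lambda|(M+N)\left(\frac{2B}{P_0}\right)^{\nu+1} \ll q^{-\frac{1}{2}}.\]
Put $W=MN/P$. Up to an error $O(WBq^{-1/2})$, the contribution of the block is at most
\begin{equation}
\label{eq:block}
\sum_{m' \leq 2M/P}\ \sum_{n \sim N}G_P(\pm m'n), \qquad G_P(k) \coloneqq \sup_{\deg F \leq \nu}\Bigg|\sum_{\substack{p \in \PP \\ P<p \leq P+B}}K_q(pk)\, e(F(p))\Bigg|.
\end{equation}
There are at most $(2lB)^l$ tuples of $2l$ primes from the block in which every prime occurs an even number of times. By \eqref{eq:poly} and \eqref{eq:Katz},
\[\sum_{k \in \F_q^{\times}}G_P(k)^{2l} \leq q^{o(1)}\left(qB^l+q^{\frac{1}{2}}B^{2l}\right) \leq q^{\frac{1}{2}+o(1)}B^{2l}.\]
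Since $m'n<q$, each class $k$ occurs $q^{o(1)}$ times in \eqref{eq:block}. Also $W \geq q^{2/3-1/50-1/20} \geq q^{0.59}$. H\"{o}lder's inequality therefore bounds \eqref{eq:block} by
\[\ll WB\left(\frac{q^{1/2+o(1)}}{W}\right)^{\frac{1}{2l}} \ll \frac{MNB}{P}\exp\left(-\frac{\LL^2}{25}\right).\]
The sum of $B/P$ over the blocks is $O(\log q)$, so the total is $O(MN/\log q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:most} (1)]
Put $\kappa=1/\nu$ and $l=4\nu^2$; implied constants may depend on $\nu$. Call $q$ \emph{bad} if it has a prime factor $t \in [q^{8\kappa},q^{1/10}]$ and
\[\BB_{\kappa}(q)>q^{-\frac{1}{9\nu^3}}.\]
The main step is to prove that
\begin{equation}
\label{eq:bad}
\#\{q \sim Q : q \text{ is bad}\} \ll Q^{1-\frac{\kappa}{2}}.
\end{equation}

We discard the $O(Q^{1-8\kappa})$ moduli with $t^2 \mid q$ and the $O(Q^{1-1/200})$ moduli whose squarefull part exceeds $Q^{1/100}$. The others factor as $q=tr_0r$ with pairwise coprime factors, where $r_0 \leq Q^{1/100}$ is squarefull and $r$ is squarefree. Moreover, $t \sim T$ for a power of two $T$ with $Q^{8\kappa} \ll T \ll Q^{1/10}$.

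Fix $T$, $r_0$, $r$, $M$, $N$, and the sign in \eqref{eq:Sigma}. Let $\TT$ be the set of primes $t \sim T$ that arise in this way and for which some sum $\Sigma_t$ of the form \eqref{eq:Sigma}, with modulus $q=tr_0r$ and these parameters, satisfies
\begin{equation}
\label{eq:large}
|\Sigma_t|>MNq^{-\frac{1}{9\nu^3}}.
\end{equation}
The intervals and the phase $\phi_t$ may depend on $t$. We claim that $\#\TT<Q^{7\kappa}$ for large $Q$. There are $O(Q/T)$ choices of $r_0r$ for each $T$, and $O((\log Q)^3)$ choices of $T,M,N$ and the sign. So the claim bounds the number of remaining bad moduli by $O(Q^{1-\kappa}(\log Q)^3)$, which gives \eqref{eq:bad}.

Suppose, then, that $\#\TT \geq Q^{7\kappa}$. In particular, $Tr_0r \asymp Q$. Put
\[B=\lceil Q^{\kappa} \rceil, \qquad A=\left\lfloor \frac{N}{Tr_0Q^{2\kappa}} \right\rfloor,\]
so that $A \geq 1$ and $B^{\nu} \geq r$. In the summand of $\Sigma_t$, we replace $n$ by $n+tr_0ab$ and average over $1 \leq a \leq A$ and $1 \leq b \leq B$. The shifts are $O(NQ^{-\kappa})$, so this introduces an error $O(MNQ^{-\kappa+\e})$. By \eqref{eq:twisted},
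\[K_q(\pm m(n+tr_0ab))=K_{tr_0}(\pm\overline{r}^2mn)\, K_r(u+bs),\]
where
\begin{equation}
\label{eq:us}
u \equiv \pm\overline{(tr_0)}^2mn, \qquad s \equiv \pm\overline{tr_0}\, ma \pmod{r}.
\end{equation}
The first factor is independent of $b$ and is $O(Q^{\e})$. Next, $\partial_n^{\nu+1}\sqrt{m^2+n^2} \ll N^{-\nu}$ for $n>N$. By Taylor's theorem, $\phi_t(m,n+tr_0ab)$ is therefore a polynomial in $b$ of degree at most $\nu$, up to an error
\[\ll |\lambda|NQ^{-\kappa(\nu+1)} \ll Q^{-\frac{1}{2}}.\]
With $G$ as in Lemma \ref{lem:moment}, we obtain
\begin{equation}
\label{eq:shifted}
\sum_{t \in \TT}|\Sigma_t| \ll \frac{Q^{\e}}{AB}\sum_{u,s \bmod r}\NN(u,s)G(u,s)+\#\TT\, MNQ^{-\kappa+\e}.
\end{equation}
Here $\NN(u,s)$ is the number of quadruples $(t,m,n,a)$ satisfying \eqref{eq:us} with $t \in \TT$, $m \sim M$, $n \sim N$, and $1 \leq a \leq A$. The total number of quadruples is $W \coloneqq \#\TT\, MNA$.

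We next show that
\begin{equation}
\label{eq:energy}
\sum_{u,s \bmod r}\NN(u,s)^2 \ll Q^{\e}W.
\end{equation}
The left-hand side counts pairs of quadruples with
\[t'^2mn \equiv t^2m'n', \qquad t'ma \equiv tm'a' \pmod{r}.\]
All four products are $O(T^2MN)$, and
\[\frac{T^2MN}{r} \ll T^3r_0Q^{-\frac{1}{3}+2\kappa} \ll Q^{\frac{33}{100}-\frac{1}{3}}.\]
So for large $Q$ both congruences are equalities. Given $(t,m,n,a)$ and $t'$, there are then $O(Q^{\e})$ choices of $(m',n',a')$. Thus the pairs with $t=t'$ number $O(Q^{\e}W)$. If $t \neq t'$, then $t^2 \mid mn$, which leaves $O(Q^{\e}MN/T^2)$ choices of $(m,n)$. These pairs number $O(Q^{\e}(\#\TT)^2MNA/T^2)$, which is also $O(Q^{\e}W)$. This proves \eqref{eq:energy}.

By H\"{o}lder's inequality, \eqref{eq:energy}, and Lemma \ref{lem:moment},
\[\sum_{u,s}\NN G \leq \Big(\sum_{u,s}\NN\Big)^{1-\frac{1}{l}}\Big(\sum_{u,s}\NN^2\Big)^{\frac{1}{2l}}\Big(\sum_{u,s}G^{2l}\Big)^{\frac{1}{2l}} \ll Q^{\e}WB\left(\frac{rB}{W}\right)^{\frac{1}{2l}}.\]
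The average over $t$ now supplies the saving:
\[\frac{rB}{W} \ll \frac{Tr_0r\, Q^{3\kappa}}{\#\TT\, MN^2} \ll \frac{Q^{6\kappa}}{\#\TT} \leq Q^{-\kappa}.\]
As $\kappa/(2l)=1/(8\nu^3)$, it follows from \eqref{eq:shifted} that
\[\frac{1}{\#\TT}\sum_{t \in \TT}|\Sigma_t| \ll MNQ^{-\frac{1}{8\nu^3}+\e}.\]
This contradicts \eqref{eq:large} for large $Q$. The claim, and hence \eqref{eq:bad}, is proved.

By \eqref{eq:bad}, the number of $q \leq Q$ for which $q/d$ is bad for some $d \mid q$ with $d \leq q^{\kappa/4}$ is
\[\ll \sum_{d \leq Q^{\kappa/4}}\left(\frac{Q}{d}\right)^{1-\frac{\kappa}{2}} \ll Q^{1-\frac{\kappa}{3}}.\]
Let $q$ be any other integer with a prime factor $t \in [q^{8\kappa},q^{1/11}]$. For each such $d$, the prime $t$ divides $q/d$ and lies in $[(q/d)^{8\kappa},(q/d)^{1/10}]$. Since $q/d$ is not bad, Lemma \ref{lem:reduction} applies with $E=q^{-(1-\kappa/4)/(9\nu^3)}$. Finally, $\frac{2}{27}(1-\frac{\kappa}{4})>\frac{1}{14}$, so the stated bound holds once $q$ is large in terms of $\nu$.
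\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:most} (2)]
We may assume that $\nu=\lfloor (14\delta)^{-1/3} \rfloor$ is at least $200$. For $Q^{1/2}<q \leq Q$, the interval $[q^{8/\nu},q^{1/11}]$ contains $[Q^{8/\nu},Q^{1/22}]$. By \eqref{eq:mean}, the number of $q \leq Q$ with no prime factor in the latter interval is $O(Q/\nu)$ for large $Q$, with an absolute implied constant. The result now follows from Theorem \ref{thm:most} (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:centres}]
We use the standard $L^2$ argument for spherical maximal functions (cf.~\cite{Ste76}). Let $q \geq 4$ and take $\rho=q^{-1/2}$ in \eqref{eq:smooth}. For $M$ a power of $2$, let $\Delta_{R,M}$ be the part of $\Delta_R$ with $M \leq |\xi|<2M$. For $0 \leq R \leq 1$,
\[\frac{RJ_1(2\pi R|\xi|)}{|\xi|} \ll |\xi|^{-\frac{3}{2}}, \qquad \frac{\partial}{\partial R}\frac{RJ_1(2\pi R|\xi|)}{|\xi|}=2\pi RJ_0(2\pi R|\xi|) \ll |\xi|^{-\frac{1}{2}}.\]
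By Parseval's identity and \eqref{eq:Weil}, the norms in $L^2(\T^2)$ satisfy
\[M^{\frac{1}{2}}\|\Delta_{R,M}\|_2+M^{-\frac{1}{2}}\|\partial_R\Delta_{R,M}\|_2 \ll \frac{q^{-1/2+\e}}{1+\rho M}.\]
Since $\Delta_{0,M}=0$, we have $\sup_R|\Delta_{R,M}|^2 \leq 2\int_0^1|\Delta_{R,M}||\partial_R\Delta_{R,M}|\, dR$. Hence
\[\Big\|\sup_R|\Delta_{R,M}|\Big\|_2 \ll \frac{q^{-1/2+\e}}{1+\rho M}.\]
Summing over $M$, we see that the left-hand side of \eqref{eq:smooth} has $L^2$-norm $O(q^{-1/2+\e})$. Chebyshev's inequality completes the proof.
\end{proof}

\section{Generalisations}

For $(a,q)=1$, one may replace $S_q$ by the points $(d/q,a\overline{d}/q)$. This replaces $K_q(\pm mn)$ by $K_q(\pm amn)$ in \eqref{eq:Sigma}. Our arguments use nothing about the sign $\pm 1$ except that it is a unit. Theorems \ref{thm:all} and \ref{thm:centres} therefore hold for these points uniformly in $a$, and Theorem \ref{thm:most} holds for each fixed $a$, with $q$ restricted to be coprime to $a$.

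We do not know how to obtain a power saving when $q$ is prime. There is then no factor of the modulus to average over, and the proof of Theorem \ref{thm:all} (2) finds no cancellation among the terms of \eqref{eq:Sigma} in which $m$ and $n$ are both prime. By Lemma \ref{lem:reduction}, a bound $\BB_{\kappa}(q) \ll q^{-\delta}$ for some $\kappa,\delta>0$ would suffice.

\end{document}
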